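\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}

\title[Quadratic variation at Lebesgue points]{Quadratic variation at Lebesgue points of functions in the complex Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vigny and Vu proved that the ball averages of a function $\varphi$ in the complex Sobolev space $W^*$ converge outside a pluripolar set. We show that they have finite quadratic variation outside such a set, and that this is optimal in every dimension $k\ge2$. We also bound the oscillation of $\varphi$ on all holomorphic discs and balls by one plurisubharmonic function, and this bound characterizes $W^*_{loc}$. The main step is to write $\varphi$ as the derivative of a curve of plurisubharmonic functions, with a uniform quadratic remainder.
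\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32Uxx, 32W20, 46E35.

\section{Introduction}

Let $\omega$ be the Euclidean K\"ahler form of $\C^k$ and let $U\subset\C^k$ be a bounded open set. A real function $\varphi\in W^{1,2}(U)$ belongs to the \emph{complex Sobolev space} $W^*(U)$ of Dinh and Sibony \cite{DS} if
$$d\varphi\wedge d^c\varphi\le T$$
for some positive closed $(1,1)$-current $T$ of finite mass. Vigny \cite{Vig} showed that it is complete for the norm
$$\|\varphi\|_*=\int_U|\varphi|\,\omega^k+\inf_T\Big(\int_UT\wedge\omega^{k-1}\Big)^{1/2}.$$

Write $A_rg(x)$ for the mean of a function $g$ on the ball $B(x,r)$, and put $A_0g:=g$. We always use the canonical representative of $\varphi$, equal to $\lim_{r\to0}A_r\varphi$ where this limit exists in $\R$ and to $0$ elsewhere. A point $x$ is a \emph{Lebesgue point} if the mean of $|\varphi-\varphi(x)|$ on $B(x,r)$ tends to $0$ with $r$.

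Vigny and Vu \cite[Theorem 1.1]{VV} proved that all points outside a pluripolar set are Lebesgue points. The case of bounded functions goes back to \cite{Vig}. Their argument combines the quasi-continuity of $\varphi$, established in \cite{Vig,DMV}, with a bound $|\varphi|^\alpha\le-u$, where $1\le\alpha<2$ and $u$ is plurisubharmonic (psh). Nguyen \cite{Ng} refined these results and simplified the proof by means of sharp comparisons between capacities; see \cite{NT} for such comparisons on compact manifolds. Vu \cite{Vu} obtained moduli of continuity for $\varphi$ when the potential of $T$ has a suitable modulus of continuity.

Our main result makes the theorem of Vigny and Vu quantitative, with no assumption on $T$. Let $\B$ be the unit ball of $\C^k$ and $\B'\Subset\B$ a concentric ball. Let $\lambda_p$ be the normalized Lebesgue measure of the unit ball of $\C^p$, and put $\Lambda(s):=\min(s^2,|s|)$.

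\begin{theorem}\label{th:main}
Let $\varphi\in W^*(\B)$ with $\|\varphi\|_*\le1$. There is a psh function $u\le0$ on $\B'$, with $\|u\|_{L^1(\B')}\le C(k,\B')$, such that every $x\in\B'$ with $u(x)>-\infty$ is a Lebesgue point of $\varphi$ and has the following properties.

{\rm(i)} For $0\le\rho<r<\mathrm{dist}(x,\partial\B')$,
$$\Lambda\big(A_r\varphi(x)-A_\rho\varphi(x)\big)\le A_ru(x)-A_\rho u(x).$$
In particular, for every decreasing sequence of such radii,
\begin{equation}\label{eq:var}
\sum_n|A_{r_n}\varphi(x)-A_{r_{n+1}}\varphi(x)|^2\le|u(x)|+|u(x)|^2.
\end{equation}

{\rm(ii)} Let $1\le p\le k$ and let $f$ be a holomorphic map from a neighborhood of the closed unit ball of $\C^p$ to $\B'$, with $f(0)=x$. Then
\begin{equation}\label{eq:osc}
\Lambda\big(\|\varphi\circ f-\varphi(x)\|_{L^2(\lambda_p)}\big)\le\int u\circ f\,d\lambda_p-u(x).
\end{equation}
\end{theorem}

Since $u$ is upper semicontinuous, the right-hand side of \eqref{eq:osc} tends to $0$ when the image of $f$ shrinks to $x$. Thus, outside one pluripolar set, the Lebesgue property holds uniformly over complex ellipsoids of any eccentricity and over holomorphic discs centered at $x$. No larger class of functions satisfies this estimate.

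\begin{corollary}\label{cor:char}
A real Borel function $\varphi\in L^1_{loc}(U)$ is locally in $W^*$ if and only if, after a change on a null set, every point of $U$ has a neighborhood with a psh function $u\not\equiv-\infty$ such that \eqref{eq:osc} holds for almost every $x$ and all affine discs centered at $x$ in that neighborhood.
\end{corollary}

The variation inequalities of harmonic analysis give finite $q$-variation of averages for $q>2$, almost everywhere; see \cite{JSW}. Inequality \eqref{eq:var} gives $q=2$ outside a pluripolar set. When $k=1$, even the total variation is finite outside a polar set, as it is bounded by the Riesz potential of $|\nabla\varphi|$. In higher dimension the square cannot be improved at all.

\begin{theorem}\label{th:sharp}
Let $k\ge2$ and let $\Gamma:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\limsup_{s\to0}\Gamma(s)/s^2=\infty$. There are a continuous $\varphi\in W^*(\B)$, a non-pluripolar compact set $E\subset\B$ and radii $r_n\searrow0$ such that
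$$\sum_n\Gamma\big(|A_{r_n}\varphi(x)-A_{r_{n+1}}\varphi(x)|\big)=\infty\qquad\text{for every }x\in E.$$
\end{theorem}

The proof of Theorem \ref{th:main} uses neither capacities nor the plurifine topology. It rests on the following description of $W^*$.

\begin{theorem}\label{th:curve}
Let $\varphi\in W^*(\B)$ with $\|\varphi\|_*\le1$. There are psh functions $u_t$ on $\B'$, for $-1\le t\le1$, with $u_0\le0$ and $\|u_0\|_{L^1(\B')}\le C(k,\B')$, such that
\begin{equation}\label{eq:curve}
|u_t-u_0-t\varphi|\le t^2\qquad\text{almost everywhere on }\B'.
\end{equation}
\end{theorem}

In particular, $\varphi$ is a uniform limit of differences of psh functions. It is essential for \eqref{eq:var} that the same $u_0$ serves for all $t$. Theorem \ref{th:global} below is a version for compact K\"ahler manifolds.

By duality, Theorem \ref{th:curve} amounts to an inequality for a family of signed measures, one for each dyadic value of $t$. We use these measures to perturb a Monge-Amp\`ere equation, and test the linearized equation against $\varphi$. Averaging over the perturbations makes different scales almost orthogonal. Estimating $W^*$ functions against Monge-Amp\`ere measures by Stokes' formula and the Cauchy-Schwarz inequality is a technique from \cite{Vig,DKN,VV}. The positivity of the matrix $H$ below reflects the convexity of the pluricomplex energy of measures \cite{BBGZ}.

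Section \ref{sec:curve} contains the proof of Theorem \ref{th:curve}. Theorem \ref{th:main} and Corollary \ref{cor:char} are deduced in Section \ref{sec:main}, and Theorem \ref{th:sharp} is proved in Section \ref{sec:sharp}.

\section{Plurisubharmonic curves for functions in $W^*(\B)$}\label{sec:curve}

We write $[g]:=dg\wedge d^cg$ and $t_j:=2^{-j}$, and $J$ is a finite set of integers. For a closed ball $K\subset\B$ centered at $0$, let $\cP(K)$ be the cone of smooth functions $v$ on $K$ with $dd^cv\ge0$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $k$ and on the balls involved.

\subsection{An almost orthogonality lemma}

\begin{lemma}\label{le:cube}
Let $Q=[-1/2,1/2]^J$, let $\alpha_j\in\R$ and $E\ge0$, and let $e_j\ge0$ be $C^1$ functions on $Q$. Assume that at every point of $Q$ the matrix $H_{ij}:=-t_j^2\,\partial_ie_j$ is symmetric, positive semi-definite, and satisfies
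$$\Big(\sum_jt_j^2\alpha_j\xi_j\Big)^2\le E\sum_{i,j}H_{ij}\xi_i\xi_j\qquad(\xi\in\R^J).$$
Then
$$\Big(\sum_jt_j|\alpha_j|\Big)^2\le32E\int_Q\sum_je_j.$$
\end{lemma}

\begin{proof}
Put $a:=\sum t_j|\alpha_j|$ and $b:=\int_Q\sum e_j$. We may assume $a>0$. Then $H\ne0$, so $b>0$. Let $b_j:=2bt_j|\alpha_j|/a$ and let $\theta_j$ be the indicator function of $\{e_j<b_j\}$. Since $t_j|\alpha_j|(1-\theta_j)\le ae_j/(2b)$, we have
$$\int_Q\sum_jt_j|\alpha_j|\theta_j\ge a/2.$$
Apply the hypothesis at each point with $\xi_j=\mathrm{sign}(\alpha_j)\theta_j/t_j$ and integrate. By Jensen's inequality and the symmetry of $H$,
$$\frac{a^2}4\le2E\sum_{i\le j}\frac{t_j}{t_i}\Big|\int_Q\theta_i\theta_j\,\partial_ie_j\Big|.$$
Consider a segment in $Q$ parallel to the $i$-th axis. On it, $e_i$ is non-increasing because $H_{ii}\ge0$, so $\theta_i$ is the indicator function of an interval. Moreover, $\theta_j\partial_ie_j$ is almost everywhere the derivative of the Lipschitz function $\min(e_j,b_j)$, whose values lie in $[0,b_j]$. Hence the last integral has modulus at most $b_j$. It follows that $a^2/4\le4E\sum b_j=8Eb$.
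\end{proof}

\subsection{Energy estimates}

In this subsection $\varphi$ and $\psi$ are smooth on $\overline\B$, and
\begin{equation}\label{eq:hyp}
|\varphi|\le1,\qquad[\varphi]\le dd^c\psi,\qquad\psi\le0,\qquad\|\psi\|_{L^1(\B)}\le1.
\end{equation}

We need two known results. The first is due to Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}. If $F>0$ is smooth on $\overline\B\times\R$ and non-decreasing in the last variable, then $(dd^cv)^k=F(z,v)\omega^k$ has a unique strictly psh solution $v\in C^\infty(\overline\B)$ with a given constant boundary value. The second is B\l ocki's inequality \cite{Bl}: if $h\in C^\infty(\overline\B)$ is psh and vanishes on $\partial\B$, then $\int_\B|h|^k\omega^k\lesssim\int_\B(dd^ch)^k$.

Put $m:=2k+1$. Fix a smooth convex function $\beta$ with $\beta(x)=1$ for $x\le0$ and $\beta(x)=x$ for $x\ge2$. Thus $0\le\beta'\le1$ and $\max(1,x)\le\beta(x)\le\max(2,x)$.

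\begin{lemma}\label{le:v}
Let $\mu\ge\omega^k$ be a smooth volume form on $\overline\B$ of mass $\lesssim1$, and let $R\ge0$. The solution of
$$(dd^cv)^k=\beta(v-\psi)^m\mu,\qquad v|_{\partial\B}=R,$$
satisfies $\sup_Kv\le C$ and $\|v\|_{L^1(K)}\le C$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
The upper bound is a barrier argument of Keller-Osserman type. The function $q:=(1-|z|^2)^{-1}$ satisfies $(dd^cq)^k\le c^{k+1}q^m\omega^k$ for a constant $c>0$. At a maximum point of $v-cq$, which lies in $\B$, we get
$$\beta(v-\psi)^m\omega^k\le(dd^cv)^k\le(cq)^m\omega^k.$$
As $v\le\beta(v-\psi)$, the maximum is non-positive. So $v\le cq$.

Let $h$ solve $(dd^ch)^k=\mu$ with zero boundary value. Suppose that $v-\psi-2h$ has a negative minimum. It is attained inside $\B$. At that point $v<\psi$, so $(dd^cv)^k=\mu$, whereas $dd^cv\ge2dd^ch$. This is impossible. Hence $v\ge\psi+2h$, and B\l ocki's inequality gives the $L^1$ bound.
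\end{proof}

Here is the main estimate. We write $\|\sigma\|$ for the total variation of a signed measure $\sigma$.

\begin{proposition}\label{pr:dual}
Let $\sigma_j$, $j\in J$, be signed measures with smooth densities, supported in the interior of $K$ and non-negative on $\cP(K)$. There is $u\in\cP(K)$ with $u\le0$ and $\|u\|_{L^1(K)}\le C$ such that
$$\Big(\sum_jt_j|\langle\sigma_j,\varphi\rangle|\Big)^2\le\Big(\sum_jt_j^2\|\sigma_j\|\Big)\Big(\sum_j\langle\sigma_j,u\rangle\Big).$$
\end{proposition}

\begin{proof}
\emph{Step 1: a family of equations.} By homogeneity, assume $\sum t_j^2\|\sigma_j\|=1$. Choose a smooth volume form $\mu\ge\omega^k+\sum t_j^2|\sigma_j|$ of mass $\lesssim1$. Let $v$ be as in Lemma \ref{le:v} and put
$$w:=v-\psi,\qquad\ell:=\log\beta(w)\ge0,\qquad\text{so that}\quad(dd^cv)^k=e^{m\ell}\mu.$$
By that lemma, $\ell\le L$ on $K$ for an integer $L$ which depends on $\psi$ but not on $R$. We fix $R:=12e^L$. Then $w\ge12e^L$ and $\ell>L+2$ on $\partial\B$. No constant below depends on $L$.

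Fix a smooth $\chi\ge0$ supported in $(-1,1)$ with $\sum_{l\in\Z}\chi(\cdot-l)=1$. The functions $\chi_l:=\chi(\ell-l)$, $0\le l\le L$, have sum $1$ on $K$. For $s=(s_{j,l})$ in the cube $\mathbf Q:=[-1/2,1/2]^{J\times\{0,\dots,L\}}$, put
$$\mu_s:=\mu+\sum_{j,l}s_{j,l}\,t_j^2\chi_l\sigma_j.$$
We have $\mu/2\le\mu_s\le2\mu$. Let $\gamma=\gamma_s$ be the solution of
\begin{equation}\label{eq:MA}
\Omega^k=e^{\gamma+m\ell}\mu_s,\qquad\Omega:=dd^c(v+\gamma)>0,\qquad\gamma|_{\partial\B}=0.
\end{equation}
Comparing $\Omega$ with $dd^cv$ at the extrema of $\gamma$ gives $|\gamma|\le\log2$. The linearization of \eqref{eq:MA} is invertible on H\"older spaces, so $\gamma$ depends smoothly on $s$. Define
$$G_{l,s}:=\chi_l\,e^{m(\ell-l)+\gamma_s},\qquad e_{j,l}(s):=\langle\sigma_j,G_{l,s}\rangle-\min_{s'\in\mathbf Q}\langle\sigma_j,G_{l,s'}\rangle\ge0,$$
and consider the scalar product, depending on $s$,
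$$\cE(f,g):=k\int_\B df\wedge d^cg\wedge\Omega^{k-1}+\int_\B fg\,\Omega^k.$$

Fix $l$ and let $\dot\gamma_j:=\partial\gamma/\partial s_{j,l}$. Differentiating \eqref{eq:MA}, we find
$$k\,dd^c\dot\gamma_j\wedge\Omega^{k-1}=\dot\gamma_j\Omega^k+t_j^2e^{ml}G_{l,s}\sigma_j.$$
By Stokes' formula, every smooth $f$ vanishing on $\partial\B$ satisfies
$$e^{-ml}\cE(\dot\gamma_j,f)=-t_j^2\langle\sigma_j,G_{l,s}f\rangle.$$
We use this with $f=\dot\gamma_i$ and with $f=f_l:=\varphi e^{-\gamma}\eta(\ell-l)$, where $\eta$ is a fixed smooth function supported in $(-2,2)$ with $\eta(x)=e^{-mx}$ on $[-1,1]$. Since $G_{l,s}f_l=\chi_l\varphi$, we obtain
\begin{equation}\label{eq:gram}
-t_j^2\frac{\partial e_{j,l}}{\partial s_{i,l}}=e^{-ml}\cE(\dot\gamma_i,\dot\gamma_j),\qquad-t_j^2\langle\sigma_j,\chi_l\varphi\rangle=e^{-ml}\cE(\dot\gamma_j,f_l).
\end{equation}

\emph{Step 2: the energy of $f_l$.} We claim that
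\begin{equation}\label{eq:energy}
e^{-ml}\cE(f_l,f_l)\lesssim E_l:=\int_{\{\ell\le l+3\}}e^{m(\ell-l)}\mu.
\end{equation}
Note that $E_l$ does not depend on $s$, and that $\sum_lE_l\lesssim\mu(\B)\lesssim1$ by summing a geometric series.

Fix a smooth non-increasing function $\zeta$, constant near $-\infty$ and zero on $[10,\infty)$, with $\zeta(9)\ge1$ and $\zeta'\le-1$ on $[-1,9]$. Put $y:=e^{-l}(w+\gamma)$ and $Z:=\zeta(y)$. Then $Z$ vanishes near $\partial\B$, and $e^ldd^cy=\Omega-dd^c\psi$. Stokes' formula gives
\begin{equation}\label{eq:M}
\int Z\,dd^c\psi\wedge\Omega^{k-1}+e^l\int|\zeta'(y)|\,[y]\wedge\Omega^{k-1}=\int Z\,\Omega^k=:M.
\end{equation}
Where $Z\ne0$ we have $w\le11e^l$, hence $\ell\le l+3$. So $M\lesssim e^{ml}E_l$ by \eqref{eq:MA}. Also $\int[Z]\wedge\Omega^{k-1}\lesssim M$ by \eqref{eq:M}. A second integration by parts gives
\begin{align*}
I&:=\int Z^2e^{-\gamma}[\gamma]\wedge\Omega^{k-1}\\
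&=\int Z^2e^{-\gamma}dd^c\gamma\wedge\Omega^{k-1}+2\int Ze^{-\gamma}dZ\wedge d^c\gamma\wedge\Omega^{k-1}.
\end{align*}
Since $dd^c\gamma\le\Omega$, we get $I\lesssim M+\sqrt{MI}$, that is, $I\lesssim M$.

Consider a point where $|\ell-l|\le2$. There $y\le e^2+\log2<9$, so $Z\ge1$. If $w\le0$ at this point, then $d\ell=0$. Otherwise $y\ge-1$, so $|\zeta'(y)|\ge1$, and $d\ell=\beta'(w)e^{-\ell}(e^ldy-d\gamma)$. In both cases $[\ell]\lesssim|\zeta'(y)|[y]+[\gamma]$. Together with \eqref{eq:hyp}, this shows that on $\B$
$$f_l^2\lesssim Z,\qquad[f_l]\lesssim Z\,dd^c\psi+Z^2[\gamma]+|\zeta'(y)|\,[y].$$
Thus $\cE(f_l,f_l)\lesssim M+I\lesssim M$, which proves \eqref{eq:energy}.

\emph{Step 3: the sum of the $e_{j,l}$.} Let $\kappa(x):=\int_0^x\arctan t\,dt$ and
$$P:=\kappa(w)+3v+3\psi,\qquad P_s:=P+e^{\gamma_s}+2v.$$
As $|\kappa'|\le2$ and $1/2\le e^\gamma\le2$, we have
$$dd^cP\ge\frac{[w]}{1+w^2}+dd^cv+dd^c\psi,\qquad dd^cP_s\ge dd^cP+\tfrac12(\Omega+[\gamma]).$$
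By Lemma \ref{le:v} and the bound $0\le\kappa(w)\le2|v|+2|\psi|$, we also have $\sup_KP_s\le C$ and $\|P_s\|_{L^1(K)}\le C$.

The function $g=\log\beta$ satisfies $g'(x)^2+|g''(x)|\lesssim(1+x^2)^{-1}$. Hence $[\ell]\lesssim dd^cP$ and $\pm dd^c\ell\lesssim dd^cP$. Write $G_{l,s}=\tau(\ell-l)e^\gamma$ with $\tau(x):=e^{mx}\chi(x)$. Then
$$e^{-\gamma}dd^cG_{l,s}=\tau\,(\Omega-dd^cv+[\gamma])+\tau'(d\ell\wedge d^c\gamma+d\gamma\wedge d^c\ell)+\tau'dd^c\ell+\tau''[\ell].$$
Since $\tau$ is smooth, non-negative and compactly supported, $\tau'^2\lesssim\tau$. So the mixed term lies between $\pm(\tau[\gamma]+C[\ell])$. If $\mathbf 1_l$ denotes the indicator function of $\{|\ell-l|<1\}$, it follows that
$$-C\,\mathbf 1_l\,dd^cP\le dd^cG_{l,s}\le C\,\mathbf 1_l\,dd^cP_s.$$
The lower bound does not depend on $s$, and $\sum_l\mathbf 1_l\le2$. Therefore $4CP_s-\sum_l(G_{l,s}-G_{l,s^l})$ is psh for all $s,s^0,\dots,s^L\in\mathbf Q$. Given $j$, choose $s^l$ to attain the minimum in the definition of $e_{j,l}$, and apply $\sigma_j$. This gives
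\begin{equation}\label{eq:sum}
\sum_le_{j,l}(s)\lesssim\langle\sigma_j,P_s\rangle.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:gram}, \eqref{eq:energy} and the Cauchy-Schwarz inequality for $\cE$, Lemma \ref{le:cube} applies in the variables $(s_{j,l})_{j\in J}$, the others being fixed, with $\alpha_j=\langle\sigma_j,\chi_l\varphi\rangle$ and $E=CE_l$. Integrating in the other variables, we get
$$\sum_jt_j|\langle\sigma_j,\chi_l\varphi\rangle|\lesssim E_l^{1/2}\Big(\int_{\mathbf Q}\sum_je_{j,l}\Big)^{1/2}.$$
We sum over $l$ and use $\sum E_l\lesssim1$ and \eqref{eq:sum}:
$$\Big(\sum_jt_j|\langle\sigma_j,\varphi\rangle|\Big)^2\lesssim\max_{s\in\mathbf Q}\sum_j\langle\sigma_j,P_s\rangle.$$
The $\sigma_j$ vanish on constants. So we can take $u=C(P_s-\sup_KP_s)$ for a maximizing $s$.
\end{proof}

\subsection{Duality}

\begin{corollary}\label{cor:smooth}
Assume \eqref{eq:hyp} and let $K'\subset\B$ be a closed ball centered at $0$. There are $u$ and $v_j$, $j\in J$, in $\cP(K')$ with
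$$u\le0,\qquad\|u\|_{L^1(K')}\le C,\qquad|v_j-u-t_j\varphi|\le t_j^2.$$
\end{corollary}

\begin{proof}
Take a larger closed ball $K\subset\B$ centered at $0$, and let $C$ be the constant of Proposition \ref{pr:dual}. Let $\mathcal A$ be the set of $u\in\cP(K')$ with $u\le0$ and $\|u\|_{L^1(K')}\le C$. The families $(v_j-u+g_j)_j$, with $u\in\mathcal A$, $v_j\in\cP(K')$ and $g_j$ continuous, $\|g_j\|_\infty<t_j^2$, form an open convex subset of $C^0(K')^J$.

Suppose that it does not contain $(t_j\varphi)_j$. The Hahn-Banach theorem gives signed measures $\sigma_j$ on $K'$, not all zero, with
$$\sum_jt_j\langle\sigma_j,\varphi\rangle\le\sum_j\langle\sigma_j,v_j-u+g_j\rangle$$
for all these families. As $\cP(K')$ is a cone, each $\sigma_j$ is non-negative on it. Taking $v_j=0$, we find $a\ge n+b$, where
$$a:=\sum_jt_j|\langle\sigma_j,\varphi\rangle|,\quad n:=\sum_jt_j^2\|\sigma_j\|>0,\quad b:=\sup_{u\in\mathcal A}\sum_j\langle\sigma_j,u\rangle\ge0.$$
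Proposition \ref{pr:dual} applies to the convolutions of the $\sigma_j$ with a radial mollifier of small support. The convolution of the resulting function $u$ belongs to $\mathcal A$. Shrinking the mollifier, we obtain $a^2\le nb$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:curve}]
We shrink the ball a fixed number of times, always keeping $\overline{\B'}$ in its interior. After a dilation and a rescaling of $\varphi$, Corollary \ref{cor:smooth} holds on these balls with the bounds $1$ in \eqref{eq:hyp} replaced by constants, and with remainder $Ct_j^2$. We take $J=\{0,\dots,N\}$.

We first remove the assumption that $\varphi$ is bounded, keeping the other assumptions in \eqref{eq:hyp}. Apply the corollary to $\cos\varphi$ and $\sin\varphi$, and consider $(v_j-u)/t_j$ for one fixed large $j$. We get smooth functions $a,b$ and a smooth psh function $q\le0$ with
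$$|a+ib-e^{i\varphi}|\le1/2,\qquad\pm dd^ca,\ \pm dd^cb\le dd^cq,\qquad\|q\|_{L^1}\lesssim1.$$
The function $q':=a^2+b^2+9q-8$ is negative, and $dd^cq'\ge[a]+[b]+dd^cq$. Put
$$\Phi:=\varphi+\mathrm{Arg}\big((a+ib)e^{-i\varphi}\big),$$
so that $|\Phi-\varphi|\le1$. Locally $\Phi$ is a branch of the argument of $a+ib$, and $|a+ib|\ge1/2$. By the chain rule, $[\Phi]\le C\,dd^cq'$ and $\pm dd^c\Phi\le C\,dd^cq'$. In particular $[\varphi-\Phi]\le dd^c(2\psi+2Cq')$, and the corollary provides $u$ and $v_j$ for $\varphi-\Phi$. The functions $u+Cq'$ and $v_j+Cq'+t_j\Phi$ are psh because $t_j\le1$. They satisfy the conclusion of the corollary for $\varphi$, with remainder $\lesssim t_j^2$.

Now let $\varphi\in W^*(\B)$ with $\|\varphi\|_*\le1$. On a smaller ball, a current of mass at most $2$ dominating $[\varphi]$ has a psh potential $\psi\le0$ with $\|\psi\|_{L^1}\lesssim1$. The regularizations by convolution satisfy $[\varphi_\epsilon]\le dd^c\psi_\epsilon$, by the Cauchy-Schwarz inequality. Apply the previous paragraph to them with $\epsilon=1/N$, and let $N\to\infty$. For each $j$ the psh functions obtained are bounded in $L^1$. By compactness and a diagonal argument, there are psh functions $u\le0$ and $v_j$, $j\ge0$, on $\B'$, with $\|u\|_{L^1}\lesssim1$ and $|v_j-u-t_j\varphi|\lesssim t_j^2$ almost everywhere.

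Put $w_0^+:=u$, and $w_t^+:=(1-t/t_j)u+(t/t_j)v_j$ for $t_{j+1}<t\le t_j$. Define $w_t^-$ in the same way from $-\varphi$. For some constant $c\ge1$ we have $|w_t^\pm-w_0^\pm\mp t\varphi|\le ct^2$. The functions
\begin{equation}\label{eq:glue}
u_t:=c\,(w^+_{t/c}+w_0^-),\qquad u_{-t}:=c\,(w_0^++w^-_{t/c})\qquad(0\le t\le1)
\end{equation}
satisfy \eqref{eq:curve}.
\end{proof}

On a compact K\"ahler manifold no localization is needed, and all real $t$ are allowed.

\begin{theorem}\label{th:global}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k$ with $\int_X\omega^k=1$. Let $\varphi\in W^{1,2}(X)$ satisfy $[\varphi]\le T$, where $T$ is positive and closed with $\int_XT\wedge\omega^{k-1}\le1$. There are $32k\omega$-psh functions $u_t$, $t\in\R$, with $|u_t-u_0-t\varphi|\le t^2$ almost everywhere.
\end{theorem}

\begin{proof}
Fix $J$. Consider the families $(8k(v_j-u)+g_j)_j$, where $u,v_j$ are $\omega$-psh and $\|g_j\|_{L^\infty}\le t_j^2$. In the weak topology of distributions they form a closed convex set, since it is the sum of a compact set and the constant families. Suppose that $(t_j\varphi)_j$ is not in it. Then there are smooth signed measures $\sigma_j$ of total mass $0$, normalized by $\sum t_j^2\|\sigma_j\|=1$, with
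$$a:=\sum_jt_j|\langle\sigma_j,\varphi\rangle|>1+8kb,\qquad b:=\sup_u\sum_j\big(\langle\sigma_j,u\rangle-\inf_v\langle\sigma_j,v\rangle\big).$$
Here $u$ and $v$ range over $\omega$-psh functions.

Choose a smooth probability volume form $\mu>\frac12\sum t_j^2|\sigma_j|$. By Yau's theorem \cite{Yau}, for $s\in Q$ there is a unique K\"ahler form $\Omega=\omega+dd^c\gamma_s$ with $\Omega^k=\mu+\sum s_jt_j^2\sigma_j$. When normalized by $\int\gamma_s\omega^k=0$, the potential is smooth in $s$. Put $e_j(s):=\langle\sigma_j,\gamma_s\rangle-\inf_v\langle\sigma_j,v\rangle$ and $\cE(f,g):=k\int df\wedge d^cg\wedge\Omega^{k-1}$. As before, $\cE(\partial_j\gamma,f)=-t_j^2\langle\sigma_j,f\rangle$ for $f\in W^{1,2}(X)$. Moreover $\cE(\varphi,\varphi)\le k\int T\wedge\Omega^{k-1}\le k$. Lemma \ref{le:cube} gives $a^2\le32kb\le(1+8kb)^2$, a contradiction.

Now normalize $\sup u=0$ and let $J$ increase to $\Z$. We conclude by compactness and \eqref{eq:glue}, which can be used for all $t\ge0$ with $c=2$.
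\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $(u_t)$ be given by Theorem \ref{th:curve}.

\begin{lemma}\label{le:point}
If $u_0(x)>-\infty$, then $x$ is a Lebesgue point of $\varphi$, and \eqref{eq:curve} holds at $x$ for every $t$.
\end{lemma}

\begin{proof}
The inequality
\begin{equation}\label{eq:pm}
u_t+u_{-t}\ge2u_0-2t^2
\end{equation}
between psh functions holds almost everywhere, hence everywhere. So $u_t(x)$ is finite. By upper semicontinuity and the submean inequality, a psh function has a Lebesgue point wherever it is finite. Put $c_t:=(u_t(x)-u_0(x))/t$ for $t\ne0$. From \eqref{eq:curve} we get
$$\limsup_{r\to0}A_r|\varphi-c_t|(x)\le|t|.$$
Thus $|c_t-c_s|\le|t|+|s|$, and $c_t$ has a limit $c$ as $t\to0$, with $|c_t-c|\le|t|$. It follows that $A_r|\varphi-c|(x)\to0$, and so $\varphi(x)=c$.
\end{proof}

\begin{lemma}\label{le:jensen}
Let $\nu,\nu'$ be probability measures with compact support in $\B'$. Assume that $\int u_0\,d\nu'>-\infty$ and that $\int v\,d\nu\ge\int v\,d\nu'$ for every psh function $v$ on $\B'$. Then
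$$\Lambda(\langle\nu-\nu',\varphi\rangle)\le8\langle\nu-\nu',u_0\rangle.$$
\end{lemma}

\begin{proof}
By \eqref{eq:pm} and Lemma \ref{le:point}, the functions $u_t$ and $\varphi$ are integrable for both measures, and \eqref{eq:curve} holds almost everywhere for both. Let $a:=|\langle\nu-\nu',\varphi\rangle|$. Since $\langle\nu-\nu',u_{\pm t}\rangle\ge0$, we have $\langle\nu-\nu',u_0\rangle\ge ta-2t^2$ for $0\le t\le1$. Take $t=\min(1,a)/4$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Let $\psi\le0$ be psh near $\overline{\B'}$, with $[\varphi]\le dd^c\psi$ and $\|\psi\|_{L^1}\lesssim1$. We take $u:=32u_0+C\psi$ with $C$ large. Let $u(x)>-\infty$. Then $x$ is a Lebesgue point by Lemma \ref{le:point}.

Lemma \ref{le:jensen}, applied to the normalized Lebesgue measures of $B(x,r)$ and $B(x,\rho)$, gives the first inequality in (i); for $\rho=0$ we use the Dirac mass at $x$. The right-hand sides telescope along a decreasing sequence of radii, and their sum is at most $|u(x)|$. Since $s^2\le\Lambda(s)+\Lambda(s)^2$, we obtain \eqref{eq:var}.

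For (ii), let $\nu:=f_*\lambda_p$ and $\bar\varphi:=\int\varphi\,d\nu$. By Lemma \ref{le:jensen},
\begin{equation}\label{eq:mean}
\Lambda(\bar\varphi-\varphi(x))\le8\Big(\int u_0\,d\nu-u_0(x)\Big).
\end{equation}
Let $g,h$ be smooth on the closed unit ball of $\C^p$, with $[g]\le dd^ch$. We have
$$\iint|g(z)-g(z')|^2d\lambda_p\,d\lambda_p\lesssim\int(1-|z|)^2|\nabla g|^2d\lambda_p\lesssim\int h\,d\lambda_p-h(0).$$
The first inequality is the weighted Poincar\'e inequality of \cite{BS}. For the second, Green's formula shows that the mean of $h-h(0)$ on the sphere of radius $r\le1$ is $\gtrsim\int(r-|z|)_+\Delta h\,d\lambda_p$. Integrate this against $r^{2p-1}dr$ and use $|\nabla g|^2\le\Delta h$.

Take $g=\varphi_\epsilon\circ f$ and $h=\psi_\epsilon\circ f$. By Lemma \ref{le:point}, $\varphi_\epsilon\to\varphi$ on $\{u_0>-\infty\}$, which has full $\nu$-measure. Fatou's lemma and monotone convergence give
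$$\int|\varphi-\bar\varphi|^2d\nu\lesssim\int\psi\,d\nu-\psi(x).$$
Together with \eqref{eq:mean} and the inequality $\Lambda(a+b)\le4\Lambda(a)+4b^2$, this proves \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
The condition is necessary by Theorem \ref{th:main}, since $\Lambda(cs)\le c^2\Lambda(s)$ for $c\ge1$.

Conversely, assume that it holds. Let $\theta$ be a $1$-Lipschitz function of $\varphi$ with $|\theta|\le N$, where $N\ge1$. As $s^2\le2N\Lambda(s)$ for $|s|\le2N$, we have, for almost every $x$ and all small $\xi\in\C^k$,
$$\int|\theta(x+z\xi)-\theta(x)|^2d\lambda_1(z)\le2N\Big(\int u(x+z\xi)\,d\lambda_1(z)-u(x)\Big).$$
By convexity, the same holds for the regularizations $\theta_\epsilon$ and $u_\epsilon$. Comparing the terms of order two in $\xi$ gives $[\theta_\epsilon]\le N\,dd^cu_\epsilon$. Hence $\theta\in W^{1,2}_{loc}$ and $[\theta]\le N\,dd^cu$.

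In particular, the truncation $\varphi^N:=\max(-N,\min(\varphi,N))$ is in $W^{1,2}_{loc}$. Applying the estimate to its cosine and sine, we get
$$[\varphi^N]=[\cos\varphi^N]+[\sin\varphi^N]\le2\,dd^cu.$$
Letting $N\to\infty$ shows that $\varphi\in W^{1,2}_{loc}$ and $[\varphi]\le2\,dd^cu$.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

We use two Green functions which approach zero at prescribed speeds. Discs in $\C$ are denoted by $D(x,r)$.

\begin{lemma}\label{le:green}
Let $(a_n^1)_{n\ge1}$ and $(a_n^2)_{n\ge1}$ be summable sequences of non-negative numbers, and let $\tau_n>0$. There are continuous subharmonic functions $g^1,g^2$ on $\C$, non-polar compact sets $E^1,E^2\subset\overline{D(0,1)}$ and radii $r_n\searrow0$ such that
$$\int_{D(x,r_n)}\Big|g^i-\sum_{l\ge n}a_l^i\Big|\,d\mathrm{Leb}\le\tau_nr_n^2\qquad(x\in E^i,\ n\ge1).$$
\end{lemma}

\begin{proof}
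We may assume $\tau_{n+1}\le\tau_n/2$. We treat $i=1,2$ together and omit the index. For integers $d_n\ge2$ to be chosen, put $D_n:=d_1\cdots d_n$, $D_0:=1$, and
$$p_0:=z,\qquad p_n:=e^{a_nD_n}\big(2p_{n-1}^{d_n}-1\big),\qquad g_n:=D_n^{-1}\log^+|p_n|.$$
We have $|2w-1|\le3\max(1,|w|)$, and $|2w-1|\ge|w|$ when $|w|\ge1$. Hence
$$0\le g_n-g_{n-1}\le a_n+D_n^{-1}\log3.$$
Moreover, as $d_n\to\infty$, $g_n-g_{n-1}$ tends to $a_n$ outside the null set $\{|p_{n-1}|=1\}$.

Put $r_0:=1$ and suppose that $g_{n-1}$ is constructed. Choose $r_n\le r_{n-1}/2$ so that $g_{n-1}\le\tau_n/8$ within distance $r_n$ of the compact set $\{g_{n-1}=0\}$. Then choose $d_n$ so large that
$$\|g_n-g_{n-1}-a_n\|_{L^1(D(0,2))}\le\tau_nr_n^2/4.$$
The $g_n$ increase uniformly to a continuous subharmonic function $g\ge\log^+|z|$. Let $E:=\{g=0\}=\bigcap_n\{g_n=0\}$. The required estimate follows from the identity
$$g-\sum_{l\ge n}a_l=g_{n-1}+\sum_{l\ge n}(g_l-g_{l-1}-a_l).$$
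Each $g_n$ is harmonic where it is positive, so $g$ is harmonic outside $E$. If $E$ were polar, $g$ would be a non-negative, non-constant harmonic function on $\C$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:sharp}]
Choose $0<\delta_j\le2^{-j}$, $j\ge1$, with $\delta_{j+1}\le\delta_j/2$ and $\Gamma(\delta_j)\ge4^j\delta_j^2$. Put
$$y_j:=2^j\delta_j^2,\qquad N_j:=\lceil4^{-j}\delta_j^{-2}\rceil.$$
Then $y_{j+1}\le y_j/2$, $\sum N_jy_j<\infty$ and $N_j\Gamma(\delta_j)\ge1$.

Let $F$ be the continuous function which vanishes on $(-\infty,0]$, satisfies $F(y_j)=2\delta_j$, is affine on each $[y_{j+1},y_j]$, and is constant on $[y_1,\infty)$. We have $\int F'^2\le\sum8\delta_j^2/y_j=8$. In particular $|F(s)-F(t)|^2\le8|s-t|$.

Let $(h_n)$ be the summable sequence whose even terms are $0$ and whose odd terms list each $y_j$ exactly $N_j$ times. Apply Lemma \ref{le:green} with $a_n^1=h_n$ and $a_n^2=h_{n+1}$, so that $\sum_{l\ge n}(a_l^1-a_l^2)=h_n$. Put
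$$\varphi(z):=F\big(g^1(z_1)-g^2(z_2)\big),\qquad E:=E^1\times E^2\times\overline{D(0,1)}^{\,k-2}.$$
The set $E$ is not pluripolar, being a product of non-polar sets.

Let $\Psi$ be a convex function with $\Psi''=F'^2$ and $0\le\Psi'\le8$. Then
$$[\varphi]\le dd^c\big(\Psi(g^1-g^2)+8g^2\big).$$
Indeed, regularize $F,\Psi,g^1,g^2$ by convolution. This preserves the inequalities $F'^2\le\Psi''$ and $0\le\Psi'\le8$, so the estimate follows from the chain rule. It passes to the locally uniform limit. Thus $\varphi$ is continuous and belongs to $W^*$ of every ball in $\C^k$.

For $x\in E$, we enclose $B(x,r_n)$ in a polydisc of radius $r_n$. Lemma \ref{le:green} and the H\"older bound on $F$ give $|A_{r_n}\varphi(x)-F(h_n)|\lesssim\sqrt{\tau_n}$. Choose the $\tau_n$ so small that, whenever $h_n=y_j$, this error is at most $\delta_j/2$ for the indices $n$ and $n+1$. For such $n$ we have $|A_{r_n}\varphi(x)-A_{r_{n+1}}\varphi(x)|\ge\delta_j$. The series in the statement is therefore at least $\sum_jN_j\Gamma(\delta_j)=\infty$. A dilation brings $E$ and all the balls $B(x,r_n)$ inside $\B$.
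\end{proof}

\begin{thebibliography}{BBGZ13}

\bibitem[BBGZ13]{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi. A variational approach to complex Monge-Amp\`ere equations. \emph{Publ. Math. IH\'ES}, 117:179--245, 2013.

\bibitem[Bl93]{Bl} Z. B\l ocki. Estimates for the complex Monge-Amp\`ere operator. \emph{Bull. Polish Acad. Sci. Math.}, 41:151--157, 1993.

\bibitem[BS88]{BS} H. P. Boas and E. J. Straube. Integral inequalities of Hardy and Poincar\'e type. \emph{Proc. Amer. Math. Soc.}, 103:172--176, 1988.

\bibitem[CKNS85]{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck. The Dirichlet problem for nonlinear second-order elliptic equations II. \emph{Comm. Pure Appl. Math.}, 38:209--252, 1985.

\bibitem[DKN22]{DKN} T.-C. Dinh, S. Ko\l odziej and N. C. Nguyen. The complex Sobolev space and H\"older continuous solutions to Monge-Amp\`ere equations. \emph{Bull. Lond. Math. Soc.}, 54:772--790, 2022.

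\bibitem[DMV23]{DMV} T.-C. Dinh, G. Marinescu and D.-V. Vu. Moser-Trudinger inequalities and complex Monge-Amp\`ere equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5), 24:927--954, 2023.

\bibitem[DS06]{DS} T.-C. Dinh and N. Sibony. Decay of correlations and the central limit theorem for meromorphic maps. \emph{Comm. Pure Appl. Math.}, 59:754--768, 2006.

\bibitem[JSW08]{JSW} R. L. Jones, A. Seeger and J. Wright. Strong variational and jump inequalities in harmonic analysis. \emph{Trans. Amer. Math. Soc.}, 360:6711--6742, 2008.

\bibitem[Ng26]{Ng} N. C. Nguyen. Fine properties of functions in complex Sobolev spaces. arXiv:2602.13968, 2026.

\bibitem[NT26]{NT} N. C. Nguyen and Do Duc Thai. Alexander-Taylor's inequality for capacities in complex Sobolev spaces. arXiv:2603.05838, 2026.

\bibitem[Vig07]{Vig} G. Vigny. Dirichlet-like space and capacity in complex analysis in several variables. \emph{J. Funct. Anal.}, 252:247--277, 2007.

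\bibitem[VV23]{VV} G. Vigny and D.-V. Vu. Lebesgue points of functions in the complex Sobolev space. arXiv:2306.12332, 2023.

\bibitem[Vu23]{Vu} D.-V. Vu. Continuity of functions in complex Sobolev spaces. arXiv:2312.01635, 2023.

\bibitem[Yau78]{Yau} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I. \emph{Comm. Pure Appl. Math.}, 31:339--411, 1978.

\end{thebibliography}
\end{document}
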